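\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\eps{{\varepsilon}}
\def\sep{\operatorname{sep}}
\def\Res{\operatorname{Res}}
\def\GL{\operatorname{GL}}
\def\hh{{\widehat h}}

\begin{document}

\title[Power integral bases of cyclotomic fields]{Power integral bases of cyclotomic fields and abelian algebraic integers of small discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the abelian algebraic integers of large degree $n$ whose discriminant is at most $\exp(n^{11/10})$ and whose conjugates are at least $\exp(-n^{1/20})$ apart. For all large primes, this proves Bremner's conjecture on power integral bases of cyclotomic fields among the generators satisfying this separation condition. The remaining case of the conjecture is left open.
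\end{abstract}

\maketitle

\section{Introduction}

In all that follows, for an algebraic integer $\alpha$ of degree $n\ge 2$ with conjugates $\alpha_1,\ldots,\alpha_n$ in $\C$, we put
$$
\Delta(\alpha)=\prod_{i\ne j}|\alpha_i-\alpha_j|,\qquad
\sep(\alpha)=\min_{i\ne j}|\alpha_i-\alpha_j|.
$$
We call $\alpha$ \emph{abelian} if $K=\Q(\alpha)$ is an abelian extension of $\Q$. We call it a \emph{generator} of the ring of integers $O_K$ if $O_K=\Z[\alpha]$, that is, if $\Delta(\alpha)$ is the absolute value of the discriminant of $K$. Two algebraic integers are \emph{equivalent} if their sum or their difference lies in $\Z$.

In 1976, Gy\H ory \cite{Gy76} deduced from Baker's theory that $O_K$ has finitely many generators up to equivalence, and that they can be effectively determined; see also \cite{EvGy}. This settles the question, in principle, for any single field. It does not describe the generators in a family of fields of unbounded degree.

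The classical example of such a family is that of the cyclotomic fields. Let $\zeta_m$ denote a primitive $m$-th root of unity. In 1988, Bremner \cite{Br88} conjectured that, for an odd prime $p$, every generator of $\Z[\zeta_p]$ is equivalent to a conjugate of
\begin{equation}\label{brem}
\zeta_p\qquad\text{or}\qquad \frac1{1+\zeta_p},
\end{equation}
and he proved this for $p=7$. Robertson \cite{Ro98} gave a criterion for regular primes, by which the conjecture has been checked for several small $p$. She also determined the generators of $\Z[\zeta_m]$ when $m$ is a power of $2$ \cite{Ro01}. For odd prime powers $m$, it was shown by Ga\'al and Robertson \cite{GaRo} under a condition on the class number, and by Ranieri \cite{Ra08} in general, that $\alpha+\overline\alpha$ is an odd integer for every generator $\alpha$ not equivalent to a root of unity. This confines the unknown generators to a real subspace of dimension $\varphi(m)/2$. We know of no result which singles out $1/(1+\zeta_p)$ in that subspace for all large $p$.

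The situation is similar for real fields. Miller-Sims and Robertson \cite{MiRo} observed that, for $p\ge5$, the conjugates of
\begin{equation}\label{real}
\zeta_p+\zeta_p^{-1}\qquad\text{and}\qquad
\frac1{\zeta_p+\zeta_p^{-1}+k},\quad k=-1,0,1,2,
\end{equation}
are generators of $\Z[\zeta_p+\zeta_p^{-1}]$, and they suggested that for $p>13$ there are no others, up to equivalence. These questions are instances of the following one.

\begin{problem}\label{pb}
To describe the generators of the rings of integers of abelian fields of large degree, and first of all those of $\Z[\zeta_m]$ and of $\Z[\zeta_p+\zeta_p^{-1}]$.
\end{problem}

We do not solve Problem \ref{pb} in full. We solve it, for all abelian fields of large degree $n$ and of discriminant at most $\exp(n^{11/10})$, among the generators which have no two conjugates closer than $\exp(-n^{1/20})$. Nothing is assumed on the size of the generator or on the class number.

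\section{Results}

An algebraic number is said to be \emph{of cyclotomic type} if it can be written as
\begin{equation}\label{type}
\frac{a\theta+b}{c\theta+d},\qquad a,b,c,d\in\Z,\quad ad-bc=\pm1,
\end{equation}
where $\theta$ is one of $\xi$, $\xi+\xi^{-1}$, $\xi-\xi^{-1}$ for some root of unity $\xi$. Below, $n_0$ and $\Lambda_0$ are effectively computable absolute constants.

\begin{theorem}\label{thcyc}
Let $m$ be an integer with $n=\varphi(m)\ge n_0$. Let $\alpha$ be a generator of $\Z[\zeta_m]$ such that
\begin{equation}\label{sep}
\sep(\alpha)\ge\exp(-n^{1/20}).
\end{equation}
Then $\alpha$ is equivalent to $\xi$ or to $1/(1-\xi)$, for some root of unity $\xi$. If $m$ is a power of an odd prime, then $\alpha$ is equivalent to a conjugate of $\zeta_m$ or of $1/(1+\zeta_m)$.
\end{theorem}

The numbers \eqref{brem} satisfy $\sep(\alpha)\ge 1/p$, so \eqref{sep} holds for them by a very wide margin.

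\begin{theorem}\label{threal}
Let $p$ be a prime with $n=(p-1)/2\ge n_0$. Every generator of $\Z[\zeta_p+\zeta_p^{-1}]$ satisfying \eqref{sep} is equivalent to a conjugate of one of the five numbers \eqref{real}.
\end{theorem}

Both statements come from a result in which the field is not prescribed and $\Z[\alpha]$ need not be maximal.

\begin{theorem}\label{thab}
Let $\alpha$ be an abelian algebraic integer of degree $n\ge n_0$ which satisfies \eqref{sep} and $\Delta(\alpha)\le\exp(n^{11/10})$. Then $\alpha$ is of cyclotomic type.
\end{theorem}

In particular, $\Q(\alpha)$ then has index at most $2$ in a cyclotomic field. This may be compared with the theorem of Gras \cite{Gr86} that a monogenic cyclic field of prime degree at least $5$ is a real cyclotomic field.

The two assumptions of Theorem \ref{thab} enter the proof only through the truncated discriminant
$$
\Delta_\Lambda(\alpha)=\prod_{i\ne j}\max\{|\alpha_i-\alpha_j|,\,e^{-\Lambda}\}.
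$$
What we actually prove is the following gap theorem for this quantity.

\begin{theorem}\label{thmain}
Let $\Lambda\ge\Lambda_0$ be a real number and $\alpha$ an abelian algebraic integer of degree $n\ge\Lambda^{20}$. Assume that at most $3\Lambda^2$ primes ramify in $\Q(\alpha)$ and that
\begin{equation}\label{hyp}
\log\Delta_\Lambda(\alpha)\le \Lambda^{-18}n^2 .
\end{equation}
Then $\alpha$ is of cyclotomic type.
\end{theorem}

For instance, take $\Lambda=\Lambda_0$. Then an integer of large degree $n$ in a cyclotomic field of prime power conductor either is of cyclotomic type or satisfies $\log\Delta_{\Lambda_0}(\alpha)\gg n^2$, with an absolute implied constant.

The proof runs as follows. By \eqref{hyp}, the number $\alpha$ has very small height with respect to a measure built from its own conjugates. If $\sigma_q$ is the Frobenius automorphism at a small prime $q$, the congruence $\sigma_q(\alpha)\equiv\alpha^q$ modulo $q$ then forces $(\alpha,\sigma_q(\alpha))$ onto a curve of small degree and very small height. By comparing these curves for many primes, we show that most of them are graphs of rational functions of degree $q$ with good reduction everywhere. These functions commute, and a theorem of Ritt identifies them.

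Several ingredients have well-known antecedents. Frobenius congruences were used to bound heights by Dobrowolski \cite{Do79} and, in abelian fields, by Amoroso and Dvornicich \cite{AmDv}. Lemma \ref{energy} is the regularized energy estimate of Favre and Rivera-Letelier \cite{FRL}. Lemma \ref{small} is a weighted form of the Hilbert--Fekete construction, in the spirit of \cite{Sm24}. Lemma \ref{curve} is a quantitative instance of Zhang's principle \cite{Zh92} that a curve with many small points has small height, and Lemma \ref{few} is akin to Mumford's gap principle \cite{Mu65}. Commuting polynomial lifts of Frobenius were classified by Clauwens \cite{Cl94}. Finally, cyclotomic integers with bounded conjugates can be studied by means of Loxton's theorem \cite{Lo72}, as in the work of Dvornicich and Zannier \cite{DvZa}. That tool is not available here, since already the conjugates of $1/(1+\zeta_p)$ are unbounded.

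Section \ref{disc} discusses the hypotheses and the case which remains open. Section \ref{aux} collects the results we quote, together with a lemma on commuting rational functions. The theorems are proved in Section \ref{proofs}.

\section{Discussion}\label{disc}

\subsection{The three families}
Each of the three forms of $\theta$ is needed in Theorem \ref{thab}. Let $\xi$ have order $m$. The difference of two distinct conjugates of $\theta$ is, up to a root of unity, a product of at most two nonzero numbers $1-\omega$ with $\omega^{2m}=1$. Indeed,
$$
(\xi\pm\xi^{-1})-(\xi'\pm\xi'^{-1})=(\xi-\xi')\bigl(1\mp(\xi\xi')^{-1}\bigr).
$$
Hence $\sep(\theta)\gg m^{-2}$. Moreover, the product of all the nonzero numbers $1-\omega$ is $2m$, so $\Delta(\theta)\le(2m)^{2n}$. The hypotheses of Theorem \ref{thab} are therefore satisfied for large $m$.

The assumption that $\alpha$ is abelian cannot be dropped, since $\alpha=2^{1/n}$ satisfies $\Delta(\alpha)=2^{n-1}n^n$ and $\sep(\alpha)\ge4/n$.

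\subsection{What is left of Bremner's conjecture}
Let $p$ be a large prime, put $n=p-1$, and suppose that $\alpha$ is a counterexample to the conjecture. By the proof of Theorem \ref{thcyc}, it is not of cyclotomic type. Since $\Delta(\alpha)=p^{p-2}$, Theorem \ref{thmain} gives
$$
\sum_{i\ne j}\log^+\frac{e^{-\Lambda}}{|\alpha_i-\alpha_j|}\ \ge\ \Lambda^{-18}n^2-n\log p,
\qquad \Lambda_0\le\Lambda\le n^{1/20}.
$$
Thus the discriminant of $\alpha$ can be small only because some of its conjugates are extremely close.

We are unable to exclude this. Mahler's inequality \cite{Ma64} for $\sep(\alpha)$ is far too weak. The recently announced proof of Vojta's conjecture \cite{OAI} concerns points of bounded degree. Lower bounds of the required strength are not known even for short sums of roots of unity: for symmetric sums of five $p$-th roots of unity, the bound $\exp(-o(p))$ has been obtained only under the uniform $abc$ conjecture; see Cheng \cite{Ch26}.

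\section{Auxiliary results}\label{aux}

For a place $v$ of a number field $L$, we let $|\cdot|_v$ extend the usual real or $p$-adic absolute value, and we call $n_v=[L_v:\Q_v]/[L:\Q]$ the \emph{weight} of $v$. The product formula reads $\sum_v n_v\log|x|_v=0$ for $x\in L^*$.

For finite positive measures $\nu,\nu'$ with compact support in $\C$, we set
$$
I(\nu,\nu')=\iint\log|z-z'|\,d\nu(z)\,d\nu'(z').
$$

\begin{theorem}\label{neg}
If $\nu$ and $\nu'$ have the same mass and $I(\nu,\nu)$, $I(\nu',\nu')$ are finite, then
$$
I(\nu,\nu)+I(\nu',\nu')\le2I(\nu,\nu').
$$
\end{theorem}

\begin{proof}
This is \cite[Lemma I.1.8]{SaTo}.
\end{proof}

Let $T_s$ be the monic polynomial defined by $T_s(t+t^{-1})=t^s+t^{-s}$.

\begin{theorem}[Ritt]\label{ritt}
Let $R,R'$ in $\C(x)$ have degrees $s,s'\ge2$. Assume that they commute and have no common iterate. Then one of the following holds.
\begin{enumerate}
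\item[(i)] $R$ is conjugate, by a M\"obius transformation, to $x^{\pm s}$.
\item[(ii)] $R$ is conjugate, by a M\"obius transformation, to $\pm T_s$.
\item[(iii)] There are a lattice $\Omega$ in $\C$ and a quotient map $\Theta:\C/\Omega\to\mathbb P^1$ by the group of $k$-th roots of unity, with $k\in\{2,3,4,6\}$, such that
$$
R(\Theta(t))=\Theta(at+b),\qquad R'(\Theta(t))=\Theta(a't+b'),
$$
where $a\Omega\subset\Omega$, $a'\Omega\subset\Omega$, $|a|^2=s$ and $|a'|^2=s'$. The ramification index of $\Theta$ above a point $z$ is the least common multiple of the local degrees of the iterates of $R$ at the preimages of $z$.
\end{enumerate}
\end{theorem}

\begin{proof}
See \cite{Ri23} and \cite{Er90}, and \cite{Mi06} for the description of the maps.
\end{proof}

\begin{theorem}[Bilu, Hanrot and Voutier]\label{bhv}
Let $u,v$ be algebraic integers such that $(u+v)^2$ and $uv$ are nonzero coprime rational integers and $u/v$ is not a root of unity. For every prime $p>30$, the integer $(u^p-v^p)/(u-v)$ is different from $\pm1$.
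\end{theorem}

\begin{proof}
By \cite{BHV}, this Lehmer number has a primitive prime divisor.
\end{proof}

Let $R=A/B$ in $\Q(x)$ have degree $s\ge1$, where $A$ and $B$ are coprime in $\Z[x]$. We let $\Res(R)$ be the absolute value of the resultant of $A$ and $B$, viewed as binary forms of degree $s$. Thus $\Res(R)=1$ means that $R$ keeps its degree modulo every prime. This property is preserved by composition and by conjugation by $\GL_2(\Z)$.

\begin{lemma}\label{commute}
Let $R,R'$ in $\Q(x)$ commute and have distinct prime degrees $q,q'\ge5$. If $\Res(R)=1$, then every irrational periodic point of $R$ is of cyclotomic type.
\end{lemma}

\begin{proof}
In view of their degrees, $R$ and $R'$ have no common iterate, so Theorem \ref{ritt} applies.

Suppose that (iii) holds. The $k$-differential $dt^k$ descends through $\Theta$ to a $k$-differential $\omega$ on $\mathbb P^1$, and $R^*\omega=a^k\omega$. The divisor of $\omega$ is determined by the ramification indices of $\Theta$, hence it is defined over $\Q$. So a nonzero multiple of $\omega$ is defined over $\Q$, and $a^k$ is rational. This gives $a^{2k}=q^k$. Since $q$ is not a square, $a$ is not real and $\Omega$ has complex multiplication by the imaginary quadratic field $\Q(a)$. In this field $a^2/q$ is a root of unity, so $q$ ramifies. As $q\ge5$, the field is neither $\Q(\sqrt{-1})$ nor $\Q(\sqrt{-3})$, whence $a^2=-q$. Likewise $a'^2=-q'$, which is absurd because $\Q(a)=\Q(a')$.

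Suppose that (i) holds. The two critical points $P_1,P_2$ of $R$ form a set defined over $\Q$, and each is a totally ramified fixed point of $R\circ R$. Let $v$ be a finite place of $\Q(P_1,P_2)$, and move $P_1$ to $\infty$ by a matrix which is invertible over the valuation ring of $v$. Then $R\circ R$ becomes a polynomial with $v$-integral coefficients and unit leading coefficient, so its finite fixed points are $v$-integral. Hence $P_1$ and $P_2$ are distinct modulo every $v$. The primitive integral quadratic form vanishing at $P_1,P_2$ thus has discriminant $1$, and an element of $\GL_2(\Z)$ sends these points to $0$ and $\infty$. After this conjugation, $R\circ R=\pm x^{q^2}$, whose irrational periodic points are roots of unity.

Suppose that (ii) holds. The only point at which $R$ has local degree $q$ is rational, and we move it to $\infty$ by an element of $\GL_2(\Z)$. Then $R$ lies in $\Z[x]$ and has leading coefficient $\pm1$. For some complex $\lambda\ne0$ and $\beta$, we have
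$$
R(x)=\beta\pm\lambda T_q\Bigl(\frac{x-\beta}{\lambda}\Bigr)
=\beta\pm\lambda^{1-q}\bigl((x-\beta)^q-q\lambda^2(x-\beta)^{q-2}+\cdots\bigr).
$$
Therefore $\beta$ and $\lambda^2$ are rational and $\lambda^{q-1}=\pm1$, so $\lambda^2=\pm1$. As $T_q(0)=0$, the number $\beta$ is a fixed point of $R$, hence $\beta\in\Z$. The finite periodic points of $\pm T_q$ have the form $t+t^{-1}$, with $t$ a root of unity. Those of $R$ thus have the form $\beta+\xi+\lambda^2\xi^{-1}$, with $\xi=\lambda t$.
\end{proof}

\section{Proofs}\label{proofs}

\subsection{Preliminaries to the proof of Theorem \ref{thmain}}

Let $\alpha$, $n$ and $\Lambda$ be as in Theorem \ref{thmain}, and set
$$
K=\Q(\alpha),\qquad \eps=\Lambda^{-18}.
$$
The constants $c_1,c_2,\ldots$ and those implied by $\ll$, $\gg$ and $O(\cdot)$ are absolute and effective. We take $\Lambda_0$ large enough in terms of them.

Fix a transcendental number $r$ with $e^{-\Lambda}/4\le r\le e^{-\Lambda}/3$. Let $\lambda_{z,\rho}$ denote the uniform probability measure on the circle of centre $z$ and radius $\rho$, and put
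$$
\mu=\frac1n\sum_{i=1}^n\lambda_{\alpha_i,r},\qquad
U(z)=\int\log|z-z'|\,d\mu(z')=\frac1n\sum_{i=1}^n\log\max\{|z-\alpha_i|,r\}.
$$
The support of $\mu$ contains no algebraic number. The function $U$ is subharmonic and Lipschitz with constant $1/r$, and $U(\overline z)=U(z)$. Set $E=I(\mu,\mu)$. We claim that
\begin{equation}\label{E}
-\eps\le\frac1n\sum_{i=1}^nU(\alpha_i)\le E\le\eps .
\end{equation}
The first inequality holds because the average is at least $n^{-2}(\log\Delta(\alpha)+n\log r)$, while $\Delta(\alpha)\ge1$ and $\eps n\ge\Lambda^2$. The second follows from subharmonicity. For the third, note that $I(\lambda_{\alpha_i,r},\lambda_{\alpha_j,r})$ equals $\log|\alpha_i-\alpha_j|$ if $|\alpha_i-\alpha_j|\ge2r$ and is at most $\log(3r)\le-\Lambda$ otherwise, and use \eqref{hyp}.

For a nonzero polynomial $P$ in one or two variables, let $m(P)$ be the integral of $\log|P|$ with respect to $\mu$ or to $\mu\times\mu$.

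\begin{lemma}\label{mahler}
We have $m(P)\ge-\eps\deg P$ for every nonzero $P$ in $\Z[x]$. For every nonzero $P$ in $\Z[x,y]$ with $\deg_xP<n$, we have
\begin{equation}\label{m2}
m(P)\ge\frac1n\sum_{i=1}^nm\bigl(P(\alpha_i,\cdot)\bigr)\ge-\eps\deg_yP.
\end{equation}
\end{lemma}

\begin{proof}
It is enough to prove the first assertion for irreducible $P$. If $P(\alpha)\ne0$, then $m(P)\ge n^{-1}\sum_i\log|P(\alpha_i)|\ge0$, by subharmonicity. Otherwise, $m(P)=\sum_iU(\alpha_i)\ge-\eps n$, by \eqref{E}. The first inequality in \eqref{m2} is again subharmonicity. The second is the first assertion applied to the nonzero integer polynomial $\prod_iP(\alpha_i,y)$.
\end{proof}

\begin{lemma}\label{energy}
Let $z_1,\ldots,z_k$ be distinct complex numbers and $w_1,\ldots,w_k$ positive real numbers with sum $W$. Then
$$
\sum_{i\ne j}w_iw_j\log|z_i-z_j|\le 2W\sum_iw_iU(z_i)+\log\frac Wr\,\sum_iw_i^2+2W+\eps W^2 .
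$$
\end{lemma}

\begin{proof}
Put $\rho=r/W$ and $\nu=\sum_iw_i\lambda_{z_i,\rho}$. By subharmonicity and the Lipschitz bound for $U$, we have
$$
I(\nu,\nu)\ge\sum_{i\ne j}w_iw_j\log|z_i-z_j|+\log\rho\,\sum_iw_i^2,\qquad
I(\nu,\mu)\le1+\sum_iw_iU(z_i).
$$
Now apply Theorem \ref{neg} to $\nu$ and $W\mu$, and use $E\ge-\eps$.
\end{proof}

\begin{lemma}\label{small}
Let $N$ be an integer with $1\le N\le1/\eps$, and let $0<\eta<1$. There are at least $(1-\eta)N$ linearly independent polynomials $A$ in $\Z[x]$, of degree less than $N$, such that
$$
|A(z)|\le\exp\bigl(NU(z)+c_1\Lambda/\eta\bigr),\quad\text{for every $z$ in $\C$.}
$$
\end{lemma}

\begin{proof}
Equip the polynomials of degree less than $N$ with the norm $\|A\|=\sup_z|A(z)|e^{-NU(z)}$. The function
$$
\Phi(z_1,\ldots,z_N)=\prod_{i<j}|z_i-z_j|\ \prod_ie^{-NU(z_i)}
$$
tends to $0$ at infinity, so it attains its maximum $\Phi_0>0$ at some point $(z_1,\ldots,z_N)$. Lemma \ref{energy} gives $\log\Phi_0\le O(\Lambda N)$.

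Let $L_j$ be the polynomial of degree less than $N$ which takes the value $e^{NU(z_j)}$ at $z_j$ and vanishes at the other $z_i$. The maximality of $\Phi_0$ shows that $\|L_j\|\le1$, and the matrix of coefficients of $L_1,\ldots,L_N$ has determinant of modulus $1/\Phi_0$. Write $L_j=L_j'+\sqrt{-1}\,L_j''$ with real polynomials $L_j',L_j''$. These have norm at most $1$, since $U(\overline z)=U(z)$. By multilinearity, $N$ of them have a determinant of modulus at least $2^{-N}/\Phi_0$. The real unit ball therefore has volume at least $1/(N!\,\Phi_0)$. By Minkowski's second theorem, the successive minima $M_1\le\cdots\le M_N$ of the lattice of integer polynomials satisfy
$$
\log(M_1\cdots M_N)\le\log(2^NN!\,\Phi_0)\le O(\Lambda N).
$$

On the other hand, every nonzero integer polynomial $A$ of degree less than $N$ has $\log\|A\|\ge m(A)-NE\ge-2\eps N\ge-2$. For $j=\lceil(1-\eta)N\rceil$, at least $\eta N$ of the minima are at least $M_j$. Hence $\log M_j\le c_1\Lambda/\eta$.
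\end{proof}

Call a prime $q$ \emph{admissible} if $q\le\Lambda^3$ and $q$ is unramified in $K$. As $K$ is abelian, the Frobenius automorphism $\sigma_q$ satisfies
\begin{equation}\label{frob}
\sigma_q(x)\equiv x^q \pmod{qO_K},\quad\text{for every $x$ in $O_K$.}
\end{equation}

\begin{lemma}\label{places}
Let $q$ be admissible. Let $G$ in $\Z[x]$ be nonzero modulo $q$ and of degree at most $D$, where $D\ge1$. The places $v$ above $q$ with $|G(\alpha)|_v<1$ have total weight at most $\sqrt{2D\eps}$. The same holds for every conjugate of $\alpha$.
\end{lemma}

\begin{proof}
Fix a prime ideal $\mathfrak q$ above $q$. The total weight $\kappa$ in question is the proportion of the indices $i$ with $G(\alpha_i)\in\mathfrak q$. The corresponding $\alpha_i$ lie in at most $D$ classes modulo $\mathfrak q$. So $\alpha_i\equiv\alpha_j$ modulo $\mathfrak q$ for at least $\kappa^2n^2/D-n$ ordered pairs with $i\ne j$. Since $q$ is unramified, we get
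$$
(\kappa^2n^2/D-n)\log2\le\log\Delta(\alpha)\le\eps n^2,
$$
and the lemma follows.
\end{proof}

\begin{lemma}\label{liouville}
Let $\beta$ be a conjugate of $\alpha$, let $q$ be a prime, and let $0\le N,N'\le1/\eps$ and $T\ge0$. Let $\gamma$ in $O_K$ satisfy
$$
|\tau\gamma|\le\exp\bigl(NU(\tau\alpha)+N'U(\tau\beta)+B\bigr)
$$
for every complex embedding $\tau$ of $K$. Assume that $|\gamma|_v\le q^{-T}$ on a set of places above $q$ of total weight at least $\kappa$. If $\kappa T\log q>B+2$, then $\gamma=0$.
\end{lemma}

\begin{proof}
Otherwise, the product formula and \eqref{E} give $0\le(N+N')\eps+B-\kappa T\log q$.
\end{proof}

\subsection{The Frobenius curves}

\begin{lemma}\label{curve}
For every admissible prime $q$, there is an irreducible polynomial $F_q$ in $\Z[x,y]$ such that $F_q(\alpha,\sigma_q\alpha)=0$ and
$$
1\le\deg_yF_q\ll\Lambda,\qquad\deg_xF_q\ll\Lambda^4,\qquad m(F_q)\le c_2\Lambda^{-5}.
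$$
Furthermore, $F_q$ divides every $P$ in $\Z[x,y]$ with $\deg_xP\le\Lambda^{18}$, $\deg_yP\le\Lambda^{15}$ and $P(\alpha,\sigma_q\alpha)=0$.
\end{lemma}

\begin{proof}
Put $\beta=\sigma_q\alpha$. Let $T,J$ be positive integers with $qJ\le1/\eps$. Lemma \ref{small} with $\eta=1/2$ provides at least $qJ/2$ polynomials $A_i$ for $N=qJ$, and at least $J/2$ polynomials $B_j$ for $N=J$. Consider
$$
Q(x,y)=\sum_{i,j}c_{ij}A_i(x)B_j(y),\qquad c_{ij}\in\Z,
$$
and write $Q(x,x^q+z)=\sum_tQ_t(x)z^t$, so that $\deg Q_t<2qJ$. We require that $q^{T-t}$ divide $Q_t$ for $0\le t<T$. This defines a subgroup of index at most $q^{2qJT^2}$ in the lattice of the $(c_{ij})$, which has rank at least $qJ^2/4$. By the box principle, there is a solution $Q\ne0$ with $|c_{ij}|\le q^{8T^2/J}$. For all complex $x,y$, we then have
\begin{equation}\label{size}
|Q(x,y)|\le\exp\Bigl(qJU(x)+JU(y)+\frac{8T^2}{J}\log q+c_3\Lambda\Bigr).
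\end{equation}
Set $Q^{[t]}=\partial_y^tQ/t!$. It follows from \eqref{frob} that
\begin{equation}\label{div}
Q^{[t]}(\alpha,\beta)=\sum_{s\ge t}\binom stQ_s(\alpha)(\beta-\alpha^q)^{s-t}\in q^{T-t}O_K,\qquad 0\le t\le T.
\end{equation}

We use this construction twice. First, take $T=\lceil3(c_3\Lambda+3)\rceil$ and $J=16T$. Lemma \ref{liouville} gives $Q(\alpha,\beta)=0$. Let $F_q$ be an irreducible factor of $Q$ vanishing at $(\alpha,\beta)$. Its degrees obey the stated upper bounds, and $\deg_yF_q\ge1$ because $\deg_xF_q<n$. If $P$ is as in the last assertion, the resultant of $F_q$ and $P$ with respect to $y$ has degree $O(\Lambda^{19})$, hence less than $n$, and vanishes at $\alpha$. It is therefore zero, and $F_q$ divides $P$.

Next, take $T=\lceil\Lambda^7\rceil$ and $J=T^2$. By \eqref{size} and Cauchy's inequality on a circle of radius $r/J$, we have
$$
|Q^{[t]}(x,y)|\le\exp\bigl(qJU(x)+JU(y)+O((t+1)\Lambda)\bigr).
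$$
By \eqref{div} and Lemma \ref{liouville}, there is an integer $t_0\gg\Lambda^6$ such that $Q^{[t]}(\alpha,\beta)=0$ for $0\le t<t_0$. Thus $F_q$ divides these $Q^{[t]}$. As it does not divide $\partial_yF_q$, we get $Q=F_q^{t_0}P$ with $P$ in $\Z[x,y]$. Now \eqref{size} and \eqref{E} give $m(Q)\le O(\Lambda)$, while $m(P)\ge-\eps J\ge-1$ by \eqref{m2}. Hence $t_0\,m(F_q)\le O(\Lambda)$, as required.
\end{proof}

Put $d_q=\deg_yF_q$ and write
\begin{equation}\label{G}
F_q(x,x^q+qw)=q^eG(x,w),\qquad G(x,w)=\sum_{j=0}^{d_q}G_j(x)w^j,
\end{equation}
where $G$ has integer coefficients and is nonzero modulo $q$. The $G_j$ have degree at most $D=\deg_xF_q+qd_q\ll\Lambda^4$. The next lemma says that all the branches of the curve $F_q=0$, and not only the one through $(\alpha,\sigma_q\alpha)$, are congruent to $y=x^q$ modulo $q$.

\begin{lemma}\label{branches}
The polynomial $G_{d_q}$ is nonzero modulo $q$.
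\end{lemma}

\begin{proof}
Write $d=d_q$ and $\beta=\sigma_q\alpha$. Let $k$ be the largest index for which $G_k$ is nonzero modulo $q$, and suppose that $k<d$. Set
$$
T=\lceil\Lambda^4\rceil,\qquad M=(d+1)(T+1),\qquad N=\lceil\Lambda^{11}\rceil,\qquad\eta=\frac1{8d}.
$$

We first reduce powers of $w$ modulo the ideal $(G,q^T)$ of $\Z[x,w]$. For $j\ge k$, we have
$$
G_kw^j\equiv-\sum_{i<k}G_iw^{j-k+i}-q\sum_{i>k}(G_i/q)\,w^{j-k+i}.
$$
Give a term $q^sC(x)w^j$ the rank $j-(d+1)s$. After multiplication by $G_k$, this rule replaces a term with $j\ge k$ by terms of smaller rank. A term of rank at most $-(d+1)T$ is divisible by $q^T$. Consequently, for $0\le j<d$, we obtain
\begin{equation}\label{reduce}
G_k^Mw^j\equiv\sum_{i<k}C_{ij}(x)w^i,\qquad C_{ij}\in\Z[x],\quad\deg C_{ij}\le MD.
\end{equation}

Lemma \ref{small}, with the present $\eta$, provides at least $(1-\eta)N$ polynomials $A_i$ of degree less than $N$, and $d$ polynomials $B_j$ of degree less than $d$. Let $Q=\sum c_{ij}A_i(x)B_j(y)$ with $c_{ij}\in\Z$. By \eqref{reduce},
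$$
G_k^MQ(x,x^q+qw)\equiv\sum_{i<k}H_i(x)w^i,
$$
where the $H_i$ depend linearly on the $c_{ij}$ and have degree less than $N+(M+1)D$. This is at most $(1+\eta)N$, since $(M+1)D\ll\Lambda^9$ and $\eta N\gg\Lambda^{10}$. Note that
$$
\frac{k(1+\eta)}{d(1-\eta)}\le(1-8\eta)(1+3\eta)\le1-4\eta .
$$
By the box principle, there is thus a choice of $Q\ne0$, with $|c_{ij}|\le q^{(1-4\eta)T}$, for which $q^T$ divides every $H_i$. It satisfies
$$
|Q(x,y)|\le\exp\bigl(NU(x)+dU(y)+(1-4\eta)T\log q+O(\Lambda^2)\bigr).
$$

Now substitute $x=\alpha$ and $w=(\beta-\alpha^q)/q$. The latter lies in $O_K$, and $G$ vanishes at this point. We find that $q^T$ divides $G_k(\alpha)^MQ(\alpha,\beta)$. By Lemma \ref{places}, and since $\sqrt{2D\eps}\ll\Lambda^{-7}$, we have $|Q(\alpha,\beta)|_v\le q^{-T}$ on a set of places above $q$ of total weight at least $1-\eta$. As $\eta T\gg\Lambda^3$, Lemma \ref{liouville} gives $Q(\alpha,\beta)=0$. By Lemma \ref{curve}, $F_q$ divides $Q$. This is impossible, because $Q\ne0$ and $\deg_yQ<d$.
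\end{proof}

\begin{lemma}\label{few}
The number $S$ of admissible primes $q$ with $d_q\ge2$ is $O(\Lambda^2)$.
\end{lemma}

\begin{proof}
For $z$ in a number field, put $u_v(z)=\log^+|z|_v$ if $v$ is finite, and $u_v(z)=U(\tau z)$ if $v$ is given by the complex embedding $\tau$. Define
$$
\hh(z)=\sum_vn_vu_v(z).
$$
If $P$ is the minimal polynomial of $z$ over $\Z$, then $\hh(z)=m(P)/\deg P$. Thus $\hh(z)\ge-\eps$ for every $z$, by Lemma \ref{mahler}, and $\hh(\alpha)\le\eps$, by \eqref{E}.

Let $q$ be admissible with $d_q\ge2$, and put $\alpha'=\sigma_q^{-1}\alpha$. The leading coefficient and the discriminant of $F_q$ with respect to $y$ are nonzero integer polynomials of degree less than $n$. So $F_q(\alpha',y)$ has $d_q$ distinct roots. One of them is $\alpha$; let $z_q$ be another one. The coefficients of $F_q(\alpha',y)$ are algebraic integers. Hence Gauss's lemma at the finite places, the product formula for the leading coefficient, and \eqref{m2} give
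$$
\sum_{F_q(\alpha',z)=0}\hh(z)\le\frac1n\sum_{i=1}^nm\bigl(F_q(\alpha_i,\cdot)\bigr)\le m(F_q).
$$
It follows that
\begin{equation}\label{hz}
\hh(z_q)\le m(F_q)+d_q\eps\le c_4\Lambda^{-5}.
\end{equation}

For every root $z$ of $F_q(\alpha',y)$, the number $(z-\alpha'^q)/q$ is a root of $G(\alpha',w)$. It is therefore integral at every place at which $G_{d_q}(\alpha')$ is a unit. By Lemmas \ref{branches} and \ref{places}, we deduce that
\begin{equation}\label{close}
|z_q-\alpha|_v\le1/q
\end{equation}
on a set of places above $q$ of total weight at least $1/2$.

Assume that $S\ge1$, and work in a number field containing $K$ and all the $z_q$. Put $y_0=\alpha$, and let $y_1,\ldots,y_k$ be the distinct values taken by the $z_q$. Set $w_0=\sqrt S$ and $w_1=\cdots=w_k=1$. Then $W=\sum_iw_i\le2S\le2\Lambda^3$ and $\sum_iw_i^2\le2S$. For each place $v$, put
$$
D_v=\sum_{i\ne j}w_iw_j\log|y_i-y_j|_v-2W\sum_iw_iu_v(y_i).
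$$
If $v$ is infinite, then $D_v\le O(S\Lambda)$, by Lemma \ref{energy}. If $v$ is finite, then $\log|y_i-y_j|_v\le u_v(y_i)+u_v(y_j)$, so $D_v\le0$. If moreover $v$ lies above one of our primes $q$ and \eqref{close} holds, the pair $\{\alpha,z_q\}$ improves this to $D_v\le-2\sqrt S\log q$. Summing over the places and using the product formula, we obtain
$$
-2W\sum_iw_i\hh(y_i)\le O(S\Lambda)-S^{3/2}\log2 .
$$
By \eqref{hz}, this gives $S^{3/2}\ll S\Lambda+S^2\Lambda^{-5}\ll S\Lambda$, and the lemma follows.
\end{proof}

\begin{lemma}\label{maps}
Let $q$ be admissible with $d_q=1$. Then $\sigma_q\alpha=R_q(\alpha)$, for some $R_q$ in $\Q(x)$ of degree $q$ with $\Res(R_q)=1$.
\end{lemma}

\begin{proof}
Write $F_q=B(x)y-A(x)$ and $R_q=A/B$. As $\deg B<n$, we have $B(\alpha)\ne0$ and $R_q(\alpha)=\sigma_q\alpha$. The degree $s$ of $R_q$ satisfies $1\le s\ll\Lambda^4$.

Let $c(y)$ be the coefficient of $x^s$ in $F_q$. It does not vanish on the support of $\mu$, which contains no rational number. For $y$ in this support, let $x_1(y),\ldots,x_s(y)$ be the roots of $F_q(\cdot,y)$. Let $\nu$ be the integral, with respect to $d\mu(y)$, of the sum of the Dirac masses at these roots. It has mass $s$ and compact support, and
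$$
m(F_q)=m(c)+I(\nu,\mu).
$$
Computing the resultant of $F_q(\cdot,y)$ and $F_q(\cdot,y')$ in two ways, we get
$$
|y-y'|^s\Res(R_q)=|c(y)c(y')|^s\prod_{i,j}|x_i(y)-x_j(y')|.
$$
Taking logarithms and integrating with respect to $\mu\times\mu$ yields
$$
sE+\log\Res(R_q)=2s\,m(c)+I(\nu,\nu).
$$
In particular, $I(\nu,\nu)$ is finite, and Theorem \ref{neg} gives $I(\nu,\nu)\le2sI(\nu,\mu)-s^2E$. Consequently,
$$
\log\Res(R_q)\le2s\,m(F_q)-(s^2+s)E\le O(\Lambda^{-1}).
$$
As $\Res(R_q)$ is a positive integer, it is equal to $1$.

Finally, \eqref{G} reads $(x^qB-A)+qBw=q^eG$, so Lemma \ref{branches} shows that $A\equiv x^qB$ modulo $q$. Thus $R_q$ reduces to $x^q$ modulo $q$. Since it keeps its degree under reduction, we get $s=q$.
\end{proof}

\subsection{Proofs of Theorems \ref{thcyc} to \ref{thmain}}

\begin{proof}[Proof of Theorem \ref{thmain}]
There are $\gg\Lambda^3/\log\Lambda$ primes between $5$ and $\Lambda^3$, and at most $3\Lambda^2$ of them ramify in $K$. By Lemma \ref{few}, there are distinct admissible primes $q,q'\ge5$ with $d_q=d_{q'}=1$. Let $R_q,R_{q'}$ be given by Lemma \ref{maps}. Since they have rational coefficients and $K$ is abelian, we have
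$$
R_q(R_{q'}(\alpha))=\sigma_{q'}\sigma_q\alpha=\sigma_q\sigma_{q'}\alpha=R_{q'}(R_q(\alpha)).
$$
The numerator of $R_q\circ R_{q'}-R_{q'}\circ R_q$ has degree at most $2qq'<n$ and vanishes at $\alpha$. Hence $R_q$ and $R_{q'}$ commute. The $j$-th iterate of $R_q$ sends $\alpha$ to $\sigma_q^j\alpha$, so $\alpha$ is a periodic point of $R_q$. Lemma \ref{commute} shows that $\alpha$ is of cyclotomic type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thab}]
Take $\Lambda=n^{1/20}$. By \eqref{sep}, we have
$$
\log\Delta_\Lambda(\alpha)=\log\Delta(\alpha)\le n^{11/10}=\Lambda^{-18}n^2.
$$
Since $\Q(\alpha)$ is Galois, every ramified prime divides its discriminant, hence $\Delta(\alpha)$, with exponent at least $n/2$. So at most $2n^{1/10}/\log2\le3\Lambda^2$ primes ramify, and Theorem \ref{thmain} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thcyc}]
We have $\Delta(\alpha)\le m^n\le\exp(n^{11/10})$ for large $n$. By Theorem \ref{thab}, $\alpha$ has the form \eqref{type}. Then
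\begin{equation}\label{unit}
(a-c\alpha)(c\theta+d)=\pm1 .
\end{equation}
So $c\theta+d$ is a unit, and its inverse lies in $\Z[\theta]$. Hence $\alpha\in\Z[\theta]$ and $\Z[\theta]=\Z[\zeta_m]$.

The number $\xi+\xi^{-1}$ is real, so it cannot be $\theta$. If $\theta=\xi-\xi^{-1}$, then $\overline\theta=-\theta$, so complex conjugation acts trivially on $\Z[\zeta_m]$ modulo $2$. Then $(\zeta_m^2-1)/2$ is an algebraic integer, which forces $\zeta_m^2=\pm1$, a contradiction. Therefore $\theta=\xi$.

If $cd\ne0$ and $|c|\ne|d|$, all the conjugates of $c\xi+d$ have modulus greater than $1$, which is impossible for a unit. If $cd=0$, then $\alpha$ is equivalent to $\xi$ or to $\xi^{-1}$. If $|c|=|d|$, then $|c|=|d|=1$, and \eqref{unit} shows that $\alpha$ is equivalent to $1/(1\pm\xi)$. This proves the first assertion, after changing the sign of $\xi$ if necessary.

If $m$ is a power of an odd prime, then $\xi$ or $-\xi$ is a conjugate of $\zeta_m$. Since $1-\zeta_m$ is not a unit, the second assertion follows.
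\end{proof}

\begin{proof}[Proof of Theorem \ref{threal}]
As above, $\alpha$ has the form \eqref{type} and \eqref{unit} holds. Since $\theta$ generates $\Q(\zeta_p+\zeta_p^{-1})$, we have $\theta=\xi+\xi^{-1}$ with $\xi$ of order $p$ or $2p$. Replacing $\alpha$ by a conjugate and changing signs if necessary, we may assume that $\theta=\zeta_p+\zeta_p^{-1}$. If $c=0$, then $\alpha$ is equivalent to $\theta$.

Assume that $c\ne0$, and choose algebraic integers $u,v$ with $uv=-c$ and $(u+v)^2=d-2c$. These two rational integers are coprime, and $u^2+v^2=d$. If $u/v$ were not a root of unity, we would have $u\pm v\ne0$ and
$$
\frac{u^p-v^p}{u-v}=\prod_{j=1}^{n}\bigl(d+c(\zeta_p^j+\zeta_p^{-j})\bigr)=\pm1,
$$
contrary to Theorem \ref{bhv}. So $k=d/c=-(u/v+v/u)$ is an integer with $|k|\le2$, and $c=\pm1$. By \eqref{unit}, $\alpha$ is equivalent to $1/(\theta+k)$. The value $k=-2$ is excluded, because $\theta-2$ has norm $\pm p$.
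\end{proof}

\end{document}
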